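\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Krivine schemes need no preprocessing\\ and few partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that for every $k\ge 7$ there are $N=O(\sqrt{k}\log^3k)$ pairs of Borel functions $f_\ell,g_\ell:\R^k\to\{-1,1\}$ and a probability vector $(p_1,\ldots,p_N)$ with the following property. If $x,y\in\R^n$ are unit vectors and $G$ is a $k\times n$ standard Gaussian matrix, then
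\begin{equation*}
\sum_{\ell=1}^N p_\ell\,\E_G\left[f_\ell(Gx)g_\ell(Gy)\right]=\frac{\langle x,y\rangle}{(1+\e_k)K_G},
\end{equation*}
where $K_G$ is the real Grothendieck constant and $\e_k=(1+o(1))/k$ depends only on $k$. Naor and Regev obtained such an identity with $\e_k=O(1/k)$, using infinitely many pairs and a nonlinear preprocessing of $x$ and $y$. We also show that the leading constant $1$ is the best that their approach can give.
\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ is the least $K$ such that for every real $m\times n$ matrix $(a_{ij})$ and all $x_1,\ldots,x_m,y_1,\ldots,y_n\in\S^{m+n-1}$,
\begin{equation}\label{eq:gro}
\sum_{i=1}^m\sum_{j=1}^n a_{ij}\langle x_i,y_j\rangle\le K\max_{\e_i,\delta_j\in\{-1,1\}}\sum_{i=1}^m\sum_{j=1}^n a_{ij}\e_i\delta_j.
\end{equation}
That $K_G$ is finite is Grothendieck's inequality~\cite{Gro53,LP68}. Its value is unknown, although recent work~\cite{SLX26,HJM26,Pen26} has confined it to the interval $[1.773,1.7799]$.

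The standard way to produce the signs in~\eqref{eq:gro} is to deform the vectors, project them at random to $\R^k$, and record on which side of a random partition each of them lands. Following Naor and Regev~\cite{NR14}, a Borel probability measure $\mu$ on $\{-1,1\}^{\R^k}\times\{-1,1\}^{\R^k}$ is a $k$-dimensional \emph{Krivine scheme} of quality $K$ if, for all $m,n$, any $x_1,\ldots,x_m,y_1,\ldots,y_n\in\S^{m+n-1}$ can be replaced by $x_1',\ldots,x_m',y_1',\ldots,y_n'\in\S^{m+n-1}$ so that for all $i,j$,
\begin{equation}\label{eq:scheme}
\E_G\left[\int f(Gx_i')g(Gy_j')\,d\mu(f,g)\right]=\frac1K\langle x_i,y_j\rangle.
\end{equation}
Here and below $G$ is a matrix with $k$ rows and i.i.d.\ standard Gaussian entries, and the inner integral is required to be measurable in $G$. Summing~\eqref{eq:scheme} against $(a_{ij})$ shows that $K\ge K_G$. The main theorem of~\cite{NR14} is that quality $(1+O(1/k))K_G$ can be achieved.

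Besides the Gaussian matrix, the scheme of~\cite{NR14} draws on two resources. One is the \emph{preprocessing} $x_i\mapsto x_i'$, $y_j\mapsto y_j'$, which passes through an infinite direct sum of tensor powers. The other is the randomness of $\mu$, whose support is infinite for every $k\ge2$. Our main result removes the first resource, reduces the second to a choice among $k^{1/2+o(1)}$ pairs of partitions, and gives an explicit leading constant.

\begin{theorem}[Few partitions and no preprocessing]\label{thm:main}
There is a universal constant $C$ such that for every integer $k\ge7$ one can find
\begin{equation}\label{eq:NK}
N\le C\sqrt{k}(\log k)^3\qquad\text{and}\qquad K\le\left(1+\frac1k+\frac{C}{k(\log k)^{1/3}}\right)K_G,
\end{equation}
a probability vector $(p_1,\ldots,p_N)$, and Borel functions $f_1,g_1,\ldots,f_N,g_N:\R^k\to\{-1,1\}$, odd almost everywhere, such that for every $n\in\N$ and all $x,y\in\S^{n-1}$,
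\begin{equation}\label{eq:main}
\sum_{\ell=1}^Np_\ell\,\E_G\left[f_\ell(Gx)g_\ell(Gy)\right]=\frac1K\langle x,y\rangle.
\end{equation}
\end{theorem}

Thus~\eqref{eq:scheme} holds exactly with $x_i'=x_i$ and $y_j'=y_j$. We call a scheme with this property \emph{direct}; it is in particular oblivious in the sense of~\cite{NR14}. In terms of the number of partitions, Theorem~\ref{thm:main} says that direct schemes with $N$ pairs come within a factor $1+O((\log N)^6/N^2)$ of $K_G$. If the support is unrestricted, then the bound has a closed form that is valid from dimension three on.

\begin{theorem}[An explicit bound]\label{thm:explicit}
For every $k\ge3$ there is a direct $k$-dimensional Krivine scheme of quality $\kappa_kK_G$, where
\begin{equation}\label{eq:kappa}
\kappa_k\eqdef\frac{\Gamma\left(\frac{k-2}{4}\right)\Gamma\left(\frac{k+2}{4}\right)}{\Gamma\left(\frac k4\right)^2}=1+\frac1k+O\left(\frac1{k^2}\right).
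\end{equation}
\end{theorem}

Both the scheme of~\cite{NR14} and that of Theorem~\ref{thm:explicit} arise by applying Grothendieck's inequality to a configuration of vectors indexed by $\R^k$. Accordingly, call $\mu$ \emph{Hilbertian} if there are measurable maps $u,v$ from $\R^k$ to the unit ball of $\ell_2$ such that $\int f(x)g(y)\,d\mu(f,g)=\langle u(x),v(y)\rangle/K_G$ for almost all $(x,y)$. Say that a preprocessing is of \emph{tensor type} if $\langle x_i',y_j'\rangle=\rho(\langle x_i,y_j\rangle)$ for a fixed series $\rho(t)=\sum_{n\ge1}\rho_nt^n$ with $\sum_n|\rho_n|\le1$. This includes the identity, as well as the preprocessing used in~\cite{Kri77,BMMN13,NR14}. Within this framework Theorem~\ref{thm:explicit} is sharp to first order.

\begin{theorem}[The leading constant]\label{thm:lower}
A $k$-dimensional Hilbertian Krivine scheme with preprocessing of tensor type has quality at least $(1+1/k-O(k^{-5/4}))K_G$.
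\end{theorem}

Preprocessing was the central idea of Krivine's proof~\cite{Kri77} of $K_G\le\pi/(2\log(1+\sqrt2))$, which uses a one-dimensional scheme. It was retained in the two-dimensional scheme with which Braverman, Makarychev, Makarychev and Naor~\cite{BMMN13} first improved this bound. In these two dimensions it cannot be avoided (Remark~\ref{rem:low}). The later improvements in~\cite{SLX26,HJM26} use limits of schemes of growing dimension.

Apart from~\cite{NR14}, the closest earlier result is the duality theorem of Heilman, Jones and Malavolta~\cite{HJM26}. They show that for every $\e>0$ there is a measure $\mu$, in some finite dimension, whose correlation function $\sum_mc_mt^m$ without preprocessing satisfies $c_1-\sum_{m\ne1}|c_m|\ge1/(K_G+\e)$. This suffices for bounding $K_G$, but it is not the identity~\eqref{eq:scheme}. In Theorem~\ref{thm:main} all of the infinitely many nonlinear coefficients vanish, although only about $\sqrt k$ pairs are mixed.

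To prove Theorem~\ref{thm:explicit} we replace the cosine of the angle between $Gx$ and $Gy$, which is the kernel used in~\cite{NR14}, by a function of this angle whose expectation is $\langle x,y\rangle$. Such a function is known in statistics as the unbiased estimator of Olkin and Pratt~\cite{OP58}; we need its expansion in spherical harmonics. For Theorem~\ref{thm:main} one can discard the harmonics of degree larger than $k^{1+o(1)}$, and Carath\'eodory's theorem would then give $k^{1+o(1)}$ pairs. The square root is gained because adding unused coordinates makes the degree of a spherical harmonic perform a random walk, which blurs nearby degrees. Two further pairs cancel the remaining error exactly.

Two questions are left open. We do not know whether the order $1/k$ can be improved by schemes outside the scope of Theorem~\ref{thm:lower}. Nor do we know whether schemes consisting of a single pair of partitions can approach $K_G$.

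\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

The symbol $\lesssim$ hides universal constants, and $(z)_j=\Gamma(z+j)/\Gamma(z)$. Throughout, $X,Y$ are jointly Gaussian vectors, each of them standard, with $\E[X_iY_j]=t\mathbf 1_{\{i=j\}}$ for some $t\in[-1,1]$. For unit vectors $x,y$ the pair $(Gx,Gy)$ has this law with $t=\langle x,y\rangle$. If $\Pi_n$ is the orthogonal projection onto the Hermite polynomials of degree $n$, then for square integrable $f,g$,
\begin{equation}\label{eq:mehler}
\E[f(X)g(Y)]=\sum_{n=0}^\infty\langle\Pi_nf,\Pi_ng\rangle t^n.
\end{equation}

In this section and the next, the degrees $m,n$ range over the \emph{odd} positive integers, and $\ell_1$ consists of sequences with this index set. Fix $d\ge3$. We give $\S^{d-1}$ its uniform probability measure, and extend functions on $\S^{d-1}$ to $\R^d$ so that they are constant on open rays and vanish at the origin. Let $\H_m$ be the space of spherical harmonics of degree $m$, let $(Z_{m,i})_i$ be an orthonormal basis of it, and put
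$$
P_m(x,y)\eqdef\frac1{\dim\H_m}\sum_iZ_{m,i}(x)Z_{m,i}(y).
$$
By the addition formula, $P_m(x,x)=1$ on $\S^{d-1}$. For $u,v\in L_2(\S^{d-1})$ let $c(u,v)_m$ be the scalar product of the components of $u$ and $v$ in $\H_m$, that is,
\begin{equation}\label{eq:c}
c(u,v)_m=\dim\H_m\iint u(x)v(y)P_m(x,y)\,dx\,dy.
\end{equation}
By Cauchy--Schwarz, $\|c(u,v)\|_1\le\|u\|_2\|v\|_2$. For $n\ge m$ define
\begin{equation}\label{eq:w}
w^d_{m,n}\eqdef\frac{\Gamma\left(\frac{m+d}2\right)^2\Gamma\left(\frac n2\right)^2}{\Gamma\left(\frac d2\right)\Gamma\left(\frac m2\right)^2\left(\frac{n-m}2\right)!\,\Gamma\left(\frac{n+m+d}2\right)},
\end{equation}
and let $w^d_{m,n}=0$ for $n<m$. Finally, for $a\in\ell_1$ write
$$
\psi_m^d(t)\eqdef\sum_nw^d_{m,n}t^n\qquad\text{and}\qquad\Psi_d(a)\eqdef\sum_ma_m\psi^d_m.
$$
The function $\psi_1^d$ is the one that is inverted in~\cite{NR14}. The following computation is classical.

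\begin{lemma}\label{lem:psi}
We have $\sum_nw^d_{m,n}=1$. Moreover, $\E[u(X)v(Y)]=\Psi_d(c(u,v))(t)$ for all odd $u,v\in L_2(\S^{d-1})$ and $t\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $Z\in\H_m$ have norm one, and set $s=\|x\|_2^2/2$ and $\nu=m+d/2-1$. Under the Gaussian measure $s$ has density $s^{d/2-1}e^{-s}/\Gamma(d/2)$. Let $L_j^\nu$ be the Laguerre polynomials. The functions $F_j(x)=Z(x)s^{m/2}L_j^\nu(s)$, $j\ge0$, form an orthogonal basis of the square integrable radial multiples of $Z$, and $\Pi_{m+2j}F_j=F_j$. The standard integrals
$$
\int_0^\infty s^\nu e^{-s}L_j^\nu(s)^2ds=\frac{\Gamma(\nu+j+1)}{j!},\qquad\int_0^\infty s^{\beta-1}e^{-s}L_j^\nu(s)\,ds=\frac{\Gamma(\beta)(\nu+1-\beta)_j}{j!},
$$
the second with $\beta=(m+d)/2$, give $\|\Pi_{m+2j}Z\|_2^2=\langle Z,F_j\rangle^2/\|F_j\|_2^2=w^d_{m,m+2j}$. The first assertion is Parseval's identity. Since $\Pi_n$ multiplies every element of $\H_m$ by the same radial function, $\langle\Pi_nu,\Pi_nv\rangle=\sum_mw^d_{m,n}c(u,v)_m$. Now apply~\eqref{eq:mehler}.
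\end{proof}

We next expand the identity function in the $\psi_m^d$. Hypergeometric expansions of this type go back to Burchnall and Chaundy~\cite{BC40}, and we verify the ones we need directly. With $\alpha=d/2$, define $b=b^d$ by
\begin{equation}\label{eq:b}
b_{2j+1}\eqdef(-1)^j\,\frac{\Gamma(\alpha)\Gamma(\alpha+1)}{\Gamma\left(\alpha+\frac12\right)^2}\cdot\frac{\alpha+2j}{\alpha}\cdot\frac{(\alpha)_j\left(\frac12\right)_j^2}{j!\left(\alpha+\frac12\right)_j^2}.
\end{equation}
By Stirling's formula $|b_m|=O(m^{-d/2})$ for fixed $d$, so $b\in\ell_1$.

\begin{lemma}\label{lem:b}
We have $\Psi_d(b)(t)=t$ on $[-1,1]$ and $\|b\|_1=\kappa_d$. If $d\ge12$ then $\sum_{m>9}m^2|b_m|\lesssim d^{-5}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:w} and~\eqref{eq:b}, the coefficient of $t^{2l+1}$ in $\Psi_d(b)$ is
$$
\left(\tfrac12\right)_l^2\sum_{j=0}^l(-1)^j\frac{(\alpha+2j)\Gamma(\alpha+j)}{j!(l-j)!\,\Gamma(\alpha+l+j+1)}.
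$$
For $l=0$ this equals $1$. For $l\ge1$ the identity $l(\alpha+2j)=j(\alpha+l+j)+(l-j)(\alpha+j)$ shows that the $j$th summand is $(-1)^j(\tau_j+\tau_{j+1})/l$, where $\tau_0=\tau_{l+1}=0$ and
$$
\tau_j=\frac{\Gamma(\alpha+j)}{(j-1)!(l-j)!\,\Gamma(\alpha+l+j)}\qquad(1\le j\le l).
$$
The sum therefore telescopes to zero.

Dougall's summation formula~\cite[\S4.4]{Bai35} states that for positive $\alpha,x,y,z$ with $x+y+z<\sigma\eqdef1+\alpha$,
$$
\sum_{j=0}^\infty\frac{\alpha+2j}{\alpha}\cdot\frac{(\alpha)_j(x)_j(y)_j(z)_j}{j!(\sigma-x)_j(\sigma-y)_j(\sigma-z)_j}=\frac{\Gamma(\sigma-x)\Gamma(\sigma-y)\Gamma(\sigma-z)\Gamma(\sigma-x-y-z)}{\Gamma(\sigma)\Gamma(\sigma-x-y)\Gamma(\sigma-x-z)\Gamma(\sigma-y-z)}.
$$
Taking $x=y=1/2$ and $z=\sigma/2$ yields $\|b\|_1=\Gamma(\frac{\alpha-1}2)\Gamma(\frac{\alpha+1}2)/\Gamma(\frac\alpha2)^2=\kappa_d$. The asymptotic estimate in~\eqref{eq:kappa} follows from $(\log\Gamma)''(x)=1/x+O(1/x^2)$.

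Finally, $b_1\le\kappa_d\lesssim1$. Hence for $\alpha\ge6$ and $j\ge5$,
$$
|b_{2j+1}|\lesssim j\,\frac{j!}{(\alpha)_j}\le j\,\frac{5!}{\alpha^5}\prod_{i=6}^j\frac i{i+5}\lesssim\frac1{\alpha^5j^4},
$$
which gives the last assertion.
\end{proof}

For $a\in\ell_1$ consider the continuous kernel $\Phi_a\eqdef\sum_ma_mP_m$ on $\S^{d-1}\times\S^{d-1}$. By Lemma~\ref{lem:psi}, $\E[\Phi_a(X,Y)]=\Psi_d(a)(t)$. Also, $\Phi_a(x,y)=\langle S(x),S'(y)\rangle$, where
$$
S(x)\eqdef\left(\sqrt{\frac{|a_m|}{\dim\H_m}}\,Z_{m,i}(x)\right)_{m,i},\qquad S'(y)\eqdef\left(\sign(a_m)\sqrt{\frac{|a_m|}{\dim\H_m}}\,Z_{m,i}(y)\right)_{m,i}
$$
both have squared norm $\|a\|_1$. Grothendieck's inequality holds for vectors in the unit ball, so the separation theorem gives the following fact.
\begin{equation}\label{eq:dual}
\parbox{0.84\textwidth}{If $\|a\|_1\le1/K_G$, then every finite matrix $(\Phi_a(x_i,y_j))$ is a convex combination of sign matrices $(\e_i\delta_j)$.}
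\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $d=k$ and $a=b/(\kappa_kK_G)$. The space $\{-1,1\}^{\R^k}\times\{-1,1\}^{\R^k}$ is compact, so the Radon probability measures on it form a weak$^*$ compact set. For each $x,y\in\R^k$ the condition $\int f(x)g(y)\,d\mu(f,g)=\Phi_a(x,y)$ defines a closed subset, and by~\eqref{eq:dual} any finitely many of these subsets intersect. Hence some $\mu$ satisfies all the conditions. This $\mu$ is Hilbertian, and $\E_G[\Phi_a(Gx,Gy)]=\langle x,y\rangle/(\kappa_kK_G)$ for all unit vectors $x,y$ by Lemma~\ref{lem:b}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We need two more lemmas. The first describes how the coefficients of a correlation function change when the dimension is increased.

\begin{lemma}\label{lem:walk}
For all integers $d\ge3$ and $h\ge1$ there is a stochastic matrix $(q_{m,n})=(q^{d,h}_{m,n})$, with $q_{m,n}=0$ for $n<m$, that has the following properties. Define $T_{d,h}:\ell_1\to\ell_1$ by $(T_{d,h}a)_n=\sum_ma_mq_{m,n}$.
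\begin{enumerate}
\item[(i)] $\Psi_d(a)=\Psi_{d+2h}(T_{d,h}a)$ for all $a\in\ell_1$, and $T_{d+2h,h'}T_{d,h}=T_{d,h+h'}$.
\item[(ii)] If $2\le h\le d$ then $\displaystyle\sum_n|q_{m+2,n}-q_{m,n}|\le\frac{3(m+d)}{m\sqrt h}$.
\item[(iii)] If $0<r\le\min\{D/2,d/4\}$ then $\displaystyle\sum_nq_{m,n}\left(1+\frac nD\right)^r\le e^{4rh/d}\left(1+\frac mD\right)^r$.
\end{enumerate}
\end{lemma}

The second shows that any sufficiently small error is realized by a single pair of bounded functions. Write $\|a\|_*\eqdef\sum_mm^2|a_m|$.

\begin{lemma}\label{lem:correct}
Let $d\ge3$ and suppose that $M\eqdef\sum_m\sqrt{|a_m|\log(2m)}<\infty$. Then $a=c(u,v)$ for some odd continuous $u,v:\S^{d-1}\to\R$ with
$$
\max\{\|u\|_\infty,\|v\|_\infty\}\lesssim M\sqrt d\lesssim\sqrt{d\|a\|_*}.
$$
\end{lemma}

We postpone the proofs of both lemmas and first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
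Call a function of $t$ \emph{elementary} if it equals $\Psi_d(c(u,v))$ for some $3\le d\le k-2$ and some odd Borel $u,v:\S^{d-1}\to[-1,1]$. Given such $u,v$, let $\xi(s)=2\Pr[X_1\le s]-1$ and define, for $x\in\R^k$,
$$
f(x)\eqdef\sign\big(u(x_1,\ldots,x_d)-\xi(x_{k-1})\big),\qquad g(x)\eqdef\sign\big(v(x_1,\ldots,x_d)-\xi(x_k)\big),
$$
with $\sign(0)=1$. These functions are odd almost everywhere. The variables $\xi(X_{k-1})$ and $\xi(Y_k)$ are uniform on $(-1,1)$, and they are independent of each other and of the first $d$ coordinates of $X$ and $Y$. Integrating them out and using Lemma~\ref{lem:psi} gives $\E[f(X)g(Y)]=\Psi_d(c(u,v))(t)$. It therefore suffices to write $t/K$ as a convex combination of $N$ elementary functions, with $N,K$ as in~\eqref{eq:NK}.

Since $|b^5_m|\lesssim m^{-5/2}$, Lemma~\ref{lem:correct} applies to $b^5$ in dimension $5$. So there is a universal constant $K$ for which $t/K$ is elementary whenever $k\ge7$. By adjusting $C$, we may assume that $k$ exceeds any given universal constant. Set
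$$
\eta\eqdef(\log k)^{-1/3},\quad r\eqdef\lceil25\log k\rceil,\quad h\eqdef\left\lceil\frac{\eta k}r\right\rceil,\quad d\eqdef k-2-2rh,\quad D\eqdef\frac{kr}\eta,\quad\lambda\eqdef e^{-\eta/k}.
$$
Then $d=(1-O(\eta))k$, and for large $k$,
\begin{equation}\label{eq:parameters}
2\le h\le d,\qquad r\le\min\{D/2,d/4\},\qquad D\le k^2,\qquad e^{4rh/d}\le\frac43.
\end{equation}
Let $b=b^d$ and $K_0\eqdef\lambda^{-9}\kappa_dK_G$, and define
$$
\A\eqdef\left\{\big(\lambda^mc(u,v)_m\big)_m:\ u,v:\S^{d-1}\to[-1,1]\text{ odd and Borel}\right\}\subseteq\ell_1.
$$
The operator that multiplies $\H_m$ by $\lambda^m$ is integration against the Poisson kernel. It preserves oddness and the bound $|u|\le1$, so $\Psi_d(a)$ is elementary for every $a\in\A$. Moreover, $(1+m/D)^r\le e^{mr/D}=\lambda^{-m}$, and therefore
\begin{equation}\label{eq:decay}
\forall\,a\in\conv(\A),\qquad\sum_m\left(1+\frac mD\right)^r|a_m|\le\sum_m\lambda^{-m}|a_m|\le1.
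\end{equation}

\smallskip\noindent\emph{Step 1: approximation by a finite mixture.}
Let $\tilde b_m=\lambda^{-m}b_m/K_0$ for $m\le9$ and $\tilde b_m=0$ otherwise. By Lemma~\ref{lem:b}, $\|\tilde b\|_1\le1/K_G$. Partition $\S^{d-1}$ into finitely many Borel sets of small diameter, choose a point in each, and apply~\eqref{eq:dual} to these points. This shows that $\Phi_{\tilde b}$ is a uniform limit of convex combinations of kernels $u(x)v(y)$, where $u,v$ are Borel and $\{-1,1\}$-valued. Replacing $u,v$ by their odd parts does not change $c(u,v)$. Since $\tilde b_m=\dim\H_m\iint\Phi_{\tilde b}P_m$, it follows from~\eqref{eq:c} that $(\lambda^m\tilde b_m)_m$ is a coordinatewise limit of elements of $\conv(\A)$. These elements are dominated by $(\lambda^m)_m$, so the convergence also holds in $\|\cdot\|_*$. By the tail estimate of Lemma~\ref{lem:b}, we can thus fix $a\in\conv(\A)$ with
\begin{equation}\label{eq:error1}
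\left\|b/K_0-a\right\|_*\lesssim k^{-5}.
\end{equation}

\smallskip\noindent\emph{Step 2: reducing the number of pairs.}
Put
$$
\sigma(m)\eqdef\sum_{n<m}\frac{3(n+k)}{n\sqrt h},
$$
and divide the odd integers in $[1,D]$ into blocks according to the value of $\lfloor2\sigma(m)\rfloor$. The number $B$ of blocks satisfies $B\lesssim(D+k\log D)/\sqrt h\lesssim D/\sqrt h$, whence
\begin{equation}\label{eq:count}
rB\lesssim r\cdot\frac{kr}\eta\cdot\sqrt{\frac r{\eta k}}\lesssim\sqrt k(\log k)^3.
\end{equation}
For $1\le s\le r$ write $T_s=T_{d+2(s-1)h,h}$. By Lemma~\ref{lem:walk}(ii), two rows of the matrix of $T_s$ whose indices lie in the same block are at $\ell_1$ distance at most $1/2$. Suppose that $z$ is supported in $[1,D]$ and sums to zero on every block. Then $T_sz$ is unchanged if we subtract from each row the first row of its block. Consequently,
\begin{equation}\label{eq:half}
\|T_sz\|_1\le\tfrac12\|z\|_1.
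\end{equation}

For $z\in\ell_1$ let $z^{(0)}=z$ and $z^{(s)}=T_sz^{(s-1)}$. Let $L:\ell_1\to\R^{rB}$ be the linear map that lists the sums of $z^{(0)},\ldots,z^{(r-1)}$ over all the blocks. Since $La\in\conv(L\A)$, Carath\'eodory's theorem provides a convex combination $a'$ of at most $rB+1$ elements of $\A$ with $La'=La$.

From now on $z=a-a'$, and $E$ denotes the restriction of a sequence to $[1,D]$. Because $q_{m,n}=0$ for $n<m$, we have $Ez^{(s)}=ET_sEz^{(s-1)}$. As $Lz=0$, inequality~\eqref{eq:half} applies to $Ez^{(s-1)}$ for each $s\le r$. Hence $\|Ez^{(r)}\|_1\le2^{-r}\|z\|_1\le2^{1-r}$. On the other hand, $z^{(r)}=T_{d,rh}z$, so Lemma~\ref{lem:walk}(iii), \eqref{eq:parameters} and~\eqref{eq:decay} give
$$
\sum_n\left(1+\frac nD\right)^r\big|z_n^{(r)}\big|\le2e^{4r^2h/d}\le2\left(\frac43\right)^r.
$$
For $n>D$ we have $n^2\le D^22^{2-r}(1+n/D)^r$. Adding the contributions of $n\le D$ and $n>D$, and using $25\log(3/2)>10$, we obtain
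\begin{equation}\label{eq:error2}
\big\|z^{(r)}\big\|_*\le2^{1-r}D^2+8D^2\left(\frac23\right)^r\lesssim k^{-5}.
\end{equation}

\smallskip\noindent\emph{Step 3: exact cancellation.}
Recall that $d+2rh=k-2$. By Lemma~\ref{lem:b} and Lemma~\ref{lem:walk}(i),
$$
\frac t{K_0}=\Psi_d(a')(t)+\frac1{k^2}\Psi_d\big(k^2(b/K_0-a)\big)(t)+\frac1{k^2}\Psi_{k-2}\big(k^2z^{(r)}\big)(t).
$$
By~\eqref{eq:error1} and~\eqref{eq:error2}, the sequences $k^2(b/K_0-a)$ and $k^2z^{(r)}$ have $\|\cdot\|_*$ norm $O(k^{-3})$. Lemma~\ref{lem:correct} realizes them, in dimensions $d$ and $k-2$ respectively, by functions bounded by $O(1/k)\le1$. Thus $t/K_0$ is a nonnegative combination of at most $rB+3$ elementary functions, with total weight $1+2/k^2$. Dividing by this weight gives~\eqref{eq:main} with $N\le rB+3$ and
$$
K=\left(1+\frac2{k^2}\right)e^{9\eta/k}\kappa_dK_G=\left(1+\frac1k+O\left(\frac\eta k\right)\right)K_G.
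$$
In view of~\eqref{eq:count}, both bounds in~\eqref{eq:NK} hold.
\end{proof}

We now supply the two postponed proofs.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $\theta_{m,d}\eqdef m^2/(m+d)^2$. From~\eqref{eq:w}, for $n\ge m$,
$$
\theta_{m,d}\,\frac{w^d_{m+2,n}}{w^d_{m,n}}=\frac{n-m}{n+m+d}\qquad\text{and}\qquad(1-\theta_{m,d})\,\frac{w^{d+2}_{m,n}}{w^d_{m,n}}=\frac{2m+d}{n+m+d}.
$$
The right hand sides add up to $1$, so
\begin{equation}\label{eq:recursion}
\psi_m^d=\theta_{m,d}\,\psi^d_{m+2}+(1-\theta_{m,d})\,\psi_m^{d+2}.
\end{equation}
Consider the Markov chain that moves from $(m,d)$ to $(m+2,d)$ with probability $\theta_{m,d}$, and to $(m,d+2)$ otherwise. Its second coordinate almost surely tends to infinity, because $\prod_{i\ge0}\theta_{m+2i,d}=0$. Start the chain at $(m,d)$, stop it when the second coordinate first equals $d+2h$, and let $q^{d,h}_{m,n}$ be the probability that the first coordinate is then $n$. By~\eqref{eq:recursion} and Lemma~\ref{lem:psi}, for fixed $t\in[-1,1]$ the values $\psi_m^d(t)$ along the chain form a bounded martingale. Optional stopping and the strong Markov property give~(i).

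To prove~(ii), write $j=(n-m)/2$ and $J=(n+m+d)/2$. We claim that for $n\ge m$,
\begin{equation}\label{eq:q}
q^{d,h}_{m,n}=\frac{\Gamma\left(\frac{m+d}2\right)^2\Gamma\left(\frac n2\right)^2}{\Gamma\left(\frac m2\right)^2\Gamma\left(\frac{n+d}2+h\right)^2}\cdot\frac{\left(\frac d2\right)_h}{(h-1)!}\left(n+\frac d2+h-1\right)(j+1)_{h-1}(J)_{h-1}.
\end{equation}
For $h=1$ this is the probability of the only possible path. For $h\ge2$ the expression in~\eqref{eq:q}, taken to be $0$ when $n<m$, satisfies
\begin{equation}\label{eq:ratios}
\theta_{m,d}\,\frac{q^{d,h}_{m+2,n}}{q^{d,h}_{m,n}}=\frac{j(J+h-1)}{(j+h-1)J}\qquad\text{and}\qquad(1-\theta_{m,d})\,\frac{q^{d+2,h-1}_{m,n}}{q^{d,h}_{m,n}}=\frac{(h-1)(J-j)}{(j+h-1)J}.
\end{equation}
These again add up to $1$. So the expression obeys the recursion obtained by conditioning on the first step of the chain, and~\eqref{eq:q} follows by induction on $h+j$.

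Now assume that $2\le h\le d$, and let $R_m(n)=q_{m+2,n}/q_{m,n}$ for $n\ge m$. By Cauchy--Schwarz and the identity $\sum_{n\ge m+2}q_{m+2,n}R_{m+2}(n)=1$,
\begin{equation}\label{eq:chi}
\bigg(\sum_n|q_{m+2,n}-q_{m,n}|\bigg)^2\le\sum_{n\ge m}q_{m,n}\big(R_m(n)-1\big)^2=\sum_{n\ge m+2}q_{m+2,n}\big(R_m(n)-R_{m+2}(n)\big).
\end{equation}
Abbreviate $\theta=\theta_{m,d}$ and $\theta'=\theta_{m+2,d}$. For $n\ge m+2$ we have $j\ge1$ and $J\ge h/2$, so by~\eqref{eq:ratios},
\begin{align*}
\theta R_m(n)-\theta'R_{m+2}(n)&=\frac j{j+h-1}\cdot\frac{J+h-1}J-\frac{j-1}{j+h-2}\cdot\frac{J+h}{J+1}\\
&\le\frac{3(h-1)}{(j+h-1)(j+h-2)}+\frac{h-1}{J(J+1)}\le\frac7h.
\end{align*}
Also, since $1/\theta\ge4d/m\ge4h/m$,
$$
\frac{\theta'}\theta-1=\left(1+\frac{2d}{m(m+d+2)}\right)^2-1\le\frac8m\le\frac2{\theta h}.
$$
Therefore $R_m(n)-R_{m+2}(n)\le(7+2R_{m+2}(n))/(\theta h)$, and the right hand side of~\eqref{eq:chi} is at most $9/(\theta h)$. This is~(ii).

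For~(iii), let $\omega(m)=(1+m/D)^r$. Since $2r\le D$, we have $\omega(m+2)/\omega(m)\le e^{2r/(D+m)}\le1+4r/m$. For $d'\ge d$ we also have $\theta_{m,d'}/(1-\theta_{m,d'})=m^2/(d'(2m+d'))\le m/(2d)$. Together these give
$$
\theta_{m,d'}\,\omega(m+2)+(1-\theta_{m,d'})\left(1-\frac{2r}d\right)\omega(m)\le\omega(m).
$$
Thus the function $(m,d')\mapsto\omega(m)(1-2r/d)^{d'/2}$ is a nonnegative supermartingale along the chain. Optional stopping yields $\sum_nq_{m,n}\omega(n)\le(1-2r/d)^{-h}\omega(m)\le e^{4rh/d}\omega(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
We first find $Z_m\in\H_m$ with $\|Z_m\|_2=1$ and $\|Z_m\|_\infty\lesssim\sqrt{d\log(2m)}$, by the method of Salem and Zygmund~\cite{SZ54}. Let $Z$ be uniformly distributed on the unit sphere of $\H_m$. Evaluation at a point $x\in\S^{d-1}$ is a functional of norm $\sqrt{\dim\H_m}$, so the usual estimate for spherical caps gives $\Pr[|Z(x)|>s]\le2e^{-s^2/2}$. There is a $1/(2m)$-net of $\S^{d-1}$ in the geodesic metric with $e^{O(d\log(2m))}$ points. On each great circle $Z$ is a trigonometric polynomial of degree at most $m$, so by Bernstein's inequality $\|Z\|_\infty$ is at most twice the maximum of $|Z|$ on the net. A union bound now produces $Z_m$.

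Splitting the coefficients as in Krivine's construction~\cite{Kri77} (a Hermite version, without uniform bounds, appears in~\cite{SLX26}), put
$$
u=\sum_m\sqrt{|a_m|}\,Z_m\qquad\text{and}\qquad v=\sum_m\sign(a_m)\sqrt{|a_m|}\,Z_m.
$$
Both series converge uniformly to odd functions bounded by $O(M\sqrt d)$, and $c(u,v)=a$. Finally, $M^2\le\|a\|_*\sum_mm^{-2}\log(2m)\lesssim\|a\|_*$ by Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Let $K$ be the quality of the scheme, and let $u,v,\rho$ be as in the definitions preceding the theorem. We write $|\cdot|$ for the norm of $\ell_2$, and $\|\cdot\|$ for the $L_2$ norm of an $\ell_2$-valued function with respect to the Gaussian measure. For every integer $n\ge0$ put $u_n=\Pi_nu$, $v_n=\Pi_nv$ and $c_n=\E\langle u_n(X),v_n(X)\rangle$. Then $\sum_n|c_n|\le1$, and by~\eqref{eq:scheme} and~\eqref{eq:mehler},
\begin{equation}\label{eq:composition}
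\forall\,t\in(-1,1),\qquad\sum_{n=0}^\infty c_n\rho(t)^n=\frac{K_G}K\,t.
\end{equation}
We may assume that $K_G/K\ge1-1/k$, as otherwise there is nothing to prove. By~\eqref{eq:composition}, $c_1\rho_1=K_G/K$. Replacing $v(y)$ by $v(-y)$ and $\rho$ by $-\rho$ if necessary, we get $c_1,\rho_1\ge1-1/k$. All the other $c_n$ and $\rho_n$ are then at most $1/k$ in absolute value. The coefficient of $t^3$ in~\eqref{eq:composition} gives $c_1\rho_3+2c_2\rho_1\rho_2+c_3\rho_1^3=0$, so $\rho_3=-c_3+O(k^{-2})$. Hence
\begin{equation}\label{eq:loss}
\frac{K_G}K\le c_1(1-|\rho_3|)\le c_1-c_3+O(k^{-2})\le1-\frac12\|u_3+v_3\|^2+O(k^{-2}).
\end{equation}
In the last step we used $2c_1\le\|u_1\|^2+\|v_1\|^2$ and $-2c_3=\|u_3\|^2+\|v_3\|^2-\|u_3+v_3\|^2$.

The pointwise bound $|u|\le1$ forces $u$ to have a cubic part, as we now show. Since $c_1\ge1-1/k$, each of the quantities $1-\|u_1\|^2$, $\|u-u_1\|^2$, $\|v-v_1\|^2$ and $\|u_1-v_1\|^2$ is at most $2/k$. Let $W(x)=\|x\|_2^2-k$. By rotation invariance and the moments of the chi-square distribution, every linear map $A:\R^k\to\ell_2$ satisfies
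\begin{equation}\label{eq:W}
\E\left[W|A|^2\right]=2\|A\|^2,\qquad\|WA\|^2=(2k+8)\|A\|^2,\qquad\E\left[W^4|A|^2\right]\lesssim k^2\|A\|^2.
\end{equation}
As $\E W=0$ and $Wu_1$ is an odd polynomial of degree three, expanding $|u|^2$ gives
$$
-\E\left[W(1-|u|^2)\right]=2\|u_1\|^2+2\E\langle Wu_1,u_3\rangle+\E\left[W|u-u_1|^2\right].
$$
If $V$ is either $1-|u|^2$ or $|u-u_1|^2$, then $0\le V\le2+2|u_1|^2$ and $\E V\le2/k$. By H\"older's inequality, \eqref{eq:W} and $\E W^4\lesssim k^2$,
$$
\E\big[|W|V\big]\le\left(\E\left[W^4V\right]\right)^{1/4}(\E V)^{3/4}\lesssim k^{-1/4}.
$$
It follows that $\E\langle Wu_1,u_3\rangle=-1+O(k^{-1/4})$, and the same holds with $v$ in place of $u$. Since $\|W(u_1-v_1)\|\,\|v_3\|\lesssim k^{-1/2}$, we conclude that $\E\langle Wu_1,u_3+v_3\rangle=-2+O(k^{-1/4})$. By Cauchy--Schwarz and~\eqref{eq:W},
$$
\|u_3+v_3\|^2\ge\frac{4-O(k^{-1/4})}{2k+8}.
$$
Substituting this into~\eqref{eq:loss} gives $K_G/K\le1-1/k+O(k^{-5/4})$, which proves the theorem.\qed

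\begin{remark}\label{rem:low}
Consider a direct scheme of quality $K$ that is given by a jointly measurable family of pairs $(f,g)$. As observed in~\cite{BMMN13}, the Gaussian integral defining $\E[f(X)g(Y)]$ extends analytically to the strip $|\Re t|<1$, with local bounds that do not depend on $f,g$. At $t=is$, $s>0$, it equals
$$
\frac1{(2\pi)^k(1+s^2)^{k/2}}\int_{\R^k}\int_{\R^k}f(x)g(y)\exp\left(\frac{-\|x\|_2^2-\|y\|_2^2+2is\langle x,y\rangle}{2(1+s^2)}\right)dx\,dy.
$$
By Plancherel's theorem this has modulus at most $((1+s^2)/(2s))^{k/2}$, while its average over $(f,g)$ is $is/K$. Letting $s\to\infty$ shows that no such scheme exists for $k=1$, and that $K\ge2$ for $k=2$.
\end{remark}

\end{document}
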